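\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\op}[1]{\lVert#1\rVert_{\mathrm{op}}}
\newcommand{\cut}[1]{\lVert#1\rVert_{\square}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The sharp exponent in the algebraic regularity lemma}
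\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Tao's algebraic regularity lemma over finite fields with the optimal error term $O(q^{-1/2})$, answering a question of Tao. We extend this to fields with powers of Frobenius in large characteristic. For general CDM-classes we show that the optimal exponent is $1/4$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical overview and the statement of results}
The vertex sets of a bipartite graph definable over $\F_q$ can be cut into boundedly many definable pieces, between which the edges are quasirandom with error $O(q^{-1/4})$. Tao proved this in large characteristic \cite[Lemma~5]{Tao}. He observed that the Paley graph has error $O(q^{-1/2})$, and asked whether this exponent is valid in all cases \cite[Example~7]{Tao}.

Pillay and Starchenko \cite{PS}, Hrushovski (unpublished) and Tao \cite{TaoBlog} removed the restriction on the characteristic. Their proofs rely on the counting estimates of Chatzidakis, van den Dries and Macintyre \cite{CDM}. D\v zamonja and Toma\v si\'c \cite[Theorem~5.5]{DT} gave a uniform statement for every class satisfying such estimates, a \emph{CDM-class}. This covers the fields with Frobenius $K_q=(\bar\F_q,x\mapsto x^q)$. Their error term is $O(q^{-1/12})$, and they note that an argument from \cite{TaoBlog} improves it to $O(q^{-1/4})$. Versions for hypergraphs and for groups were later found by Chevalier and Levi \cite{CL} and by Pillay and Stonestrom \cite{PSt}. To our knowledge, $1/4$ has remained the best general exponent, even over prime fields.

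We prove the following; see Theorems \ref{main-ff}, \ref{main-frob} and \ref{optimal}.

\begin{quote}
\emph{A definable bipartite graph is within $O(q^{-1/2})$ of a definable stepfunction, in operator norm and hence in the cut metric. This holds over all finite fields, and over the fields $K_q$ of sufficiently large characteristic. The exponent $1/2$ is optimal. For CDM-classes in general, the optimal exponent is $1/4$.}
\end{quote}

In particular, Tao's question has a positive answer, but the answer does not follow from the CDM axioms alone.

\subsection{Graphons}
A definable graph has finitely many limits in the space of graphons \cite[Corollary~5.6]{DT}. Our result gives the optimal rate of convergence to them (Corollary~\ref{rate}).

The earlier proofs estimate a fixed power of $TT^*$, where $T$ is the kernel operator. We estimate all powers at once. After removing the stepfunction, we lift $T$ to a functor on $\ell$-adic complexes. The top perverse cohomology of this functor vanishes, which saves a factor $q^{1/2}$ at every application. By Sawin's quantitative sheaf theory \cite{QST}, each application multiplies the bound on Betti numbers by only a constant. The spectral radius formula then gives the result.

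\subsection{Fields with powers of Frobenius}
For difference fields we do not use a trace formula. We show that the exponent $1/2$ is preserved by definable fibrations in any CDM-class. The structure theory of Chatzidakis and Hrushovski \cite{CH99} then reduces the problem to the fixed field and to stable types.

\subsection{Novelty in the paper}
The new ingredients are the following.
\begin{enumerate}
\item An operator norm bound for two-variable trace functions (Theorem~\ref{sheaf}).
\item The fibration lemma (Lemma~\ref{fibration}).
\item A CDM-class in which $1/4$ cannot be improved (Theorem~\ref{optimal}).
\end{enumerate}
The first combines the classical moment method with the analysis of smooth maps in \cite[\S4.2]{BBD}. Its prototype is the perverse exactness of the Fourier transform \cite{KL}. Square-root bounds were known for particular kernels, through Gauss sums or, as in \cite{PX}, through Hecke operators. The exponent $1/4$ in Lemma~\ref{weak} is not new.

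\subsection{Future work}
We do not settle the case of the fields $K_q$ in a fixed characteristic, where our exponent for general graphs remains $1/4$. Our reduction fails there because one-based types can be unstable \cite{CH17} and there are additional fixed fields.

\section{Background: kernels, CDM-classes and sheaves}

\subsection{Kernels}
Non-empty finite sets carry the uniform probability measure, and $\E$ denotes the average. A \emph{kernel} $L$ is a function on a product $U\times V$ of such sets. It defines an operator
$$T_L:L^2(V)\to L^2(U),\qquad T_Lg(x)=\E_yL(x,y)g(y),$$
whose norm we denote by $\op L$. With $\cut L=\max_{A,B}|\E\,L1_{A\times B}|$, we have
$$\cut L\le\op L\le\lVert L\rVert_2.$$
We identify a bipartite graph with the indicator function of its edge set. Then $d_\square(L,L')=\cut{L-L'}$ is the cut metric between the associated graphons.

\subsection{CDM-classes}
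\begin{definition}
Let $\mathcal C$ be a class of structures with a function $\chi:\mathcal C\to\mathbb N$, and write $q=\chi(F)$. It is a \emph{CDM-class} if, for every definable family $(X_s)_{s\in S}$, the set $S$ has a finite definable partition with the following property. On each piece, for large $q$, the sets $X_s(F)$ are all empty, or all infinite, or all satisfy
$$|X_s(F)|=\mu q^d+O(q^{d-1/2}),$$
where $d\in\mathbb N$ and $\mu\in\mathbb Q_{>0}$ depend only on the piece. We call $d$ the \emph{dimension} of $X_s$.
\end{definition}

The finite fields $\F_q$ form a CDM-class \cite{CDM}. So do the difference fields $K_q$, by \cite{RT}, which rests on \cite{Hr}.

Throughout, $q$ is large, and implied constants depend only on the definable families involved. Vertex sets are non-empty and of finite dimension. A \emph{definable function} into $\mathbb R$ has finitely many values and definable level sets. A \emph{definable stepfunction} is a definable kernel which is constant on the cells of a product of two finite definable partitions, with parameters allowed. A definable subset of $X_s$ is \emph{small} if it is empty or of lower dimension.

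\begin{remark}\label{basic}
The following are immediate from the definition.
\begin{enumerate}
\item The average of a definable function over $X_s$ is a definable function of $s$, up to $O(q^{-1/2})$.
\item Smallness is a definable condition. Small sets have density $O(q^{-1})$, and the other definable sets have density $\gg1$.
\item A definable kernel with small support has cut norm $O(q^{-1})$ and operator norm $O(q^{-1/2})$.
\item A definable stepfunction either has small support or has cut norm $\gg1$.
\end{enumerate}
\end{remark}

\subsection{Sheaves}
Fix $\ell\nmid q$ and an identification $\Ql\simeq\mathbb C$. Complexes are bounded constructible complexes of $\Ql$-sheaves, and functors are derived. We write $t_A$ for the trace function of $A$ on $\F_q$-points, and $\delta_y$ for the rank one skyscraper sheaf at $y$.

\begin{fact}[Grothendieck, Deligne \cite{De}]\label{weights}
Pullback, tensor product and $f_!$ act on trace functions by composition, product and summation over fibres. Pullback and $f_!$ preserve the property of being mixed of weights $\le w$. These upper bounds add under tensor product, and the shift $[r]$ raises them by $r$. If $A$ has weights $\le w$, the Frobenius eigenvalues on the stalk of $\mathcal H^j(A)$ at an $\F_q$-point have modulus at most $q^{(w+j)/2}$.
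\end{fact}

A complex is \emph{semiperverse} if $\dim\operatorname{supp}\mathcal H^{-j}\le j$ for all $j$. Equivalently, its perverse cohomology vanishes in positive degrees. Semiperversity is preserved by restriction to subvarieties and by extension by zero. It implies that $\mathcal H^j=0$ for $j>0$.

\begin{fact}[{\cite[\S\S1.4, 4.2, 4.3]{BBD}}]\label{perverse}
Over $\bar\F_q$, perverse sheaves have finite length. The simple ones are the intersection complexes of irreducible lisse sheaves on smooth irreducible subvarieties. An intersection complex with irreducible support has no non-zero subobject or quotient with smaller support. If $f$ is smooth of relative dimension $r$, then $f^!\simeq f^*[2r]$. The functor $f^*[r]$, and the tensor product with a lisse sheaf, are perverse $t$-exact and commute with intermediate extension.
\end{fact}

The \emph{complexity} $c(A)$ of a complex on $\A^n$ is defined in \cite{QST}. One extends $A$ by zero to $\mathbb P^n$, restricts it to a generic linear subspace of each dimension, and takes the largest sum of Betti numbers. Thus $c$ is invariant under shifts, does not increase on passing to a direct summand, and satisfies $c(\delta_y)=1$.

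\begin{fact}[{\cite[Theorem~1.1 and the discussion preceding it]{QST}}]\label{complexity}
For complexes on affine spaces, and a polynomial map $f$ between affine spaces,
$$c(A\otimes B)\ll c(A)c(B),\qquad c(f^*A)\ll c(A),\qquad c(f_!A)\ll c(A).$$
The constants depend only on the dimensions of the spaces and the degree of $f$. In particular, each stalk of $A$ has total dimension $\ll c(A)$.
\end{fact}

\section{A weak regularity lemma}

We need a form of the known lemma in which the partitions require no new parameters. The proof is a variant of the spectral argument in \cite{TaoBlog,DT}.

\begin{lemma}\label{weak}
Let $(L_s)_{s\in S}$ be a definable family of kernels on $U_s\times V_s$ in a CDM-class. There are equivalence relations on $U_s$ and $V_s$ with boundedly many classes, and a kernel $W_s$ constant on products of classes, all definable uniformly in $s$, such that
$$\op{L_s-W_s}\ll q^{-1/4}.$$
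\end{lemma}

\begin{proof}
We omit $s$, assume $|L|\le1$, and write $T=T_L$. The kernel of $TT^*$ is $G(x,z)=\E_yL(x,y)L(z,y)$. By Remark~\ref{basic}, $G=G_0+O(q^{-1/2})$ with $G_0$ definable. Put $x\sim x'$ if the set $\{z:G_0(x,z)\ne G_0(x',z)\}$ is small. This is a definable equivalence relation.

There is a constant $\delta>0$ such that $\lVert G(x,\cdot)-G(x',\cdot)\rVert_2\ge\delta$ whenever $x\not\sim x'$. Now $G(x,\cdot)$ is the image under $T$ of the vector $L(x,\cdot)$, which has norm at most $1$. Since $T$ has Hilbert--Schmidt norm at most $1$, it is within $\delta/4$ of a contraction of rank at most $16/\delta^2$. Representatives of the classes therefore give $\delta/2$-separated points in a unit ball of bounded dimension. So there are boundedly many classes.

Let $P$ be the projection which averages over classes. For $x\sim x'$ we have $\E_z|G(x,z)-G(x',z)|\ll q^{-1/2}$. Hence $(1-P)TT^*$ has norm $O(q^{-1/2})$ on $L^\infty(U)$, and so does $(1-P)TT^*(1-P)$. The latter operator is self-adjoint and its eigenvalues are $O(q^{-1/2})$. Thus $\lVert(1-P)T\rVert\ll q^{-1/4}$.

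The same construction on $V$ gives a projection $Q$ with $\lVert T(1-Q)\rVert\ll q^{-1/4}$. It follows that $\lVert T-PTQ\rVert\ll q^{-1/4}$. The kernel of $PTQ$ at $(x,y)$ is the average of $L$ over the product of the classes of $x$ and $y$. It is within $O(q^{-1/2})$ of a definable function $W(x,y)$. As $W$ takes finitely many values, it is constant on products of classes for large $q$.
\end{proof}

Let $\tilde S$ be the set of parameters $s$ together with a list of representatives of the classes. Then $\tilde S\to S$ is surjective, and $W$ is a definable stepfunction over $\tilde S$ in the sense of \cite{DT}.

\section{Algebraic regularity lemma}

Let $\Gamma=(\Gamma_s)_{s\in S}$ be a definable family of bipartite graphs on $U_s\times V_s$, and let $W$ be the stepfunction given by Lemma~\ref{weak}.

\begin{theorem}[Finite fields]\label{main-ff}
Suppose that $\Gamma$ is definable in the language of rings. There is a constant $M=M(\Gamma)$ such that, for all $q\ge M$ and $s\in S(\F_q)$,
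\begin{equation}\label{bound}
d_\square(\Gamma_s,W_s)\le\op{\Gamma_s-W_s}\le Mq^{-1/2}.
\end{equation}
\end{theorem}

\begin{theorem}[Fields with Frobenius]\label{main-frob}
Suppose that $\Gamma$ is definable in the language of difference rings, with vertex sets of finite dimension. There is a constant $M=M(\Gamma)$ such that \eqref{bound} holds for every $K_q$ of characteristic at least $M$ and every $s\in S(K_q)$.
\end{theorem}

\begin{corollary}\label{rate}
In either setting, let $A\subseteq U_s$ and $B\subseteq V_s$ each lie in one class, and let $w$ be the value of $W_s$ on $A\times B$. The number $e(A,B)$ of edges between them satisfies
$$\bigl|e(A,B)-w|A||B|\bigr|\le Mq^{-1/2}\sqrt{|A||B||U_s||V_s|}.$$
Moreover, there is a fixed finite set of step graphons such that every $\Gamma_s$ is within cut distance $O(q^{-1/2})$ of one of them.
\end{corollary}

\begin{proof}
For the first claim, apply \eqref{bound} to $1_A$ and $1_B$. For the second, note that $W$ has boundedly many steps and finitely many values, and that the densities of the steps lie within $O(q^{-1/2})$ of a fixed finite set.
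\end{proof}

We prove both theorems in ultraproducts. Let $\Omega$ be an ultraproduct of a sequence $F_i$ from a CDM-class, with $q_i\to\infty$. A set or kernel definable in $\Omega$, with parameters, is represented by a sequence from one definable family. Its size and its norms are sequences of numbers, and $O(\cdot)$ and $o(1)$ are understood along the ultrafilter.

\begin{definition}
A definable kernel $L$ on $U\times V$ is \emph{null} if $\op L=o(1)$. It is \emph{good} if $\op{L-W}=O(q^{-1/2})$ for some definable stepfunction $W$. The pair $(U,V)$ is \emph{sharp} if every null definable kernel on $U\times V$ has operator norm $O(q^{-1/2})$.
\end{definition}

\begin{lemma}\label{formal}
The following hold, also with $U$ and $V$ exchanged.
\begin{enumerate}
\item A kernel which is null and good has operator norm $O(q^{-1/2})$.
\item The pair $(U,V)$ is sharp if and only if every definable kernel on $U\times V$ is good.
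\item Kernels with small support are good. Linear combinations, and multiplication by a definable function of one variable, preserve goodness.
\item If $U$ is covered by finitely many definable subsets $U_j$, each of which is small or has $L|_{U_j\times V}$ good, then $L$ is good.
\item If $(U,V)$ is sharp and $U'\subseteq U$ is not small, then $(U',V)$ is sharp.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the approximating stepfunction is null, so it has small support and norm $O(q^{-1/2})$ by Remark~\ref{basic}. Item (2) follows from (1) and Lemma~\ref{weak}, and (3) is clear. For (4) and (5), use (3) and note that extension by zero from a subset which is not small changes operator norms by bounded factors.
\end{proof}

Suppose that one of the theorems fails. Choose $F_i$ and $s_i$ with $q_i^{1/2}\op{\Gamma_{s_i}-W_{s_i}}\to\infty$, and with characteristics tending to infinity in the case of Theorem~\ref{main-frob}. In the ultraproduct, $\Gamma_s-W_s$ is null by Lemma~\ref{weak}, so $(U_s,V_s)$ is not sharp. The theorems therefore follow from Propositions \ref{sharp-ff} and \ref{sharp-frob} below.

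\section{Finite fields}

\subsection{Trace functions as kernels}
Let $X\subseteq\A^m$ and $Y\subseteq\A^n$ be smooth, geometrically connected, locally closed subvarieties over $\F_q$, of dimensions $d$ and $e$. Let $O\subseteq X\times Y$ be a dense open subset.

\begin{definition}
A geometrically irreducible lisse sheaf $\cF$ on $O$ is \emph{split} if, over $\bar\F_q$ and on a dense open subset, it is isomorphic to $\cA\boxtimes\cB$, where $\cA$ and $\cB$ are irreducible lisse sheaves on dense open subsets of $X$ and $Y$.
\end{definition}

Any such product $\cA\boxtimes\cB$ is irreducible, because the geometric fundamental group of a product surjects onto the product of the fundamental groups. Splitness is invariant under duality and under exchanging $X$ and $Y$.

\begin{lemma}\label{exact}
Let $\cF$ be geometrically irreducible and not split, and let $a:O\to X$ and $b:O\to Y$ be the projections. If $A$ is semiperverse on $Y$, then
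$$C=a_!(\cF\otimes b^*A)[d+e-1]$$
is semiperverse on $X$.
\end{lemma}

\begin{proof}
We work over $\bar\F_q$. It suffices to show that $\Hom(C,B[-j])=0$ for all perverse $B$ and all $j\ge1$, since $C$ maps non-trivially to its top perverse cohomology. The maps $a$ and $b$ are smooth of relative dimensions $e$ and $d$. By adjunction,
$$\Hom(C,B[-j])=\Hom\bigl(\cF\otimes b^*A[d],\ a^*B[e][1-j]\bigr).$$
Here $\cF\otimes b^*A[d]$ is semiperverse and $a^*B[e]$ is perverse. So the group vanishes for $j\ge2$, and for $j=1$ it is unchanged if we replace $A$ by ${}^p\!H^0(A)$.

Suppose that it is non-zero for $j=1$. Passing to composition factors, we obtain a non-zero map
$$u:\cF\otimes b^*A[d]\longrightarrow a^*B[e]$$
with $A$ and $B$ simple perverse sheaves. Let $Y'\subseteq Y$ and $X'\subseteq X$ be their supports. By Fact~\ref{perverse}, the source and target of $u$ are intersection complexes with the irreducible supports $O\cap(X\times Y')$ and $O\cap(X'\times Y)$. The image of $u$ is a non-zero quotient of the first and a subobject of the second, so its support equals both sets. Taking closures gives $X\times Y'=X'\times Y$. Hence $X'=X$ and $Y'=Y$.

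On a dense open subset, $u$ is therefore a non-zero map $\cF\otimes b^*\cB\to a^*\cA$, where $\cA$ and $\cB$ are irreducible lisse sheaves. It yields a non-zero map $\cF\to\cA\boxtimes\cB^\vee$ between irreducible sheaves. This map is an isomorphism, so $\cF$ is split, a contradiction.
\end{proof}

\begin{theorem}\label{sheaf}
Let $\cF$ be a lisse sheaf on $O$ which is pure of weight $0$, geometrically irreducible and not split. Let $\cK$ and $\cK'$ be the extensions by zero of $\cF$ and $\cF^\vee$ to $\A^{m+n}$, and let $\kappa=\max(c(\cK),c(\cK'))$. The matrix $N=(t_{\cK}(x,y))_{x\in\F_q^m,\,y\in\F_q^n}$ satisfies
$$\lVert N\rVert_{\ell^2\to\ell^2}\le C\kappa\,q^{(d+e-1)/2},$$
where $C$ depends only on $m$ and $n$.
\end{theorem}

\begin{proof}
Let $r=d+e-1$, and let $p_1,p_2$ be the projections of $\A^m\times\A^n$. Define
$$\Psi(A)=p_{1!}(\cK\otimes p_2^*A)[r],\qquad\Psi'(B)=p_{2!}(\cK'\otimes p_1^*B)[r].$$
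By purity, $t_{\cK'}=\overline{t_{\cK}}$. So these functors act on trace functions as $(-1)^rN$ and $(-1)^rN^*$. Each of them
\begin{enumerate}
\item preserves semiperversity, by Lemma~\ref{exact};
\item raises the upper bound on weights by $r$, by Fact~\ref{weights};
\item multiplies the complexity by at most $C\kappa$, by Fact~\ref{complexity}.
\end{enumerate}
The constant in (3) is the same at every application, because the ambient spaces do not change.

For $y\in\F_q^n$ and $k\ge1$, put $A_k=(\Psi'\Psi)^k\delta_y$. This complex lies in degrees $\le0$ and has weights $\le2kr$. Hence all Frobenius eigenvalues on its stalk at $y$ have modulus at most $q^{kr}$. The stalk has total dimension at most $C'(C\kappa)^{2k}$, with $C'=C'(n)$. Therefore
$$(N^*N)^k(y,y)=t_{A_k}(y)\le C'(C\kappa)^{2k}q^{kr}.$$
Summing over $y$ gives
$$\lVert N\rVert^{2k}\le\operatorname{tr}(N^*N)^k\le C'q^n(C\kappa)^{2k}q^{kr}.$$
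Take $2k$-th roots and let $k\to\infty$ with $q$ fixed.
\end{proof}

\subsection{Definable kernels}

\begin{proposition}\label{sharp-ff}
In an ultraproduct $\Phi$ of finite fields $\F_{q_i}$ with $q_i\to\infty$, every pair $(U,V)$ is sharp.
\end{proposition}

\begin{proof}
The dimension of a definable set equals that of its Zariski closure \cite{CDM}. The components of this closure have dense sets of $\Phi$-points, so they are geometrically irreducible. Lower-dimensional components and singular loci meet the set in a small subset. By Lemma~\ref{formal}, we may thus assume that $U=X(\Phi)$ and $V=Y(\Phi)$, where $X\subseteq\A^m$ and $Y\subseteq\A^n$ are smooth and geometrically connected of dimensions $d$ and $e$. Let $L$ be a null definable kernel on $U\times V$.

\medskip\noindent{\bf Step 1.} We express $L$ through trace functions.

By \cite{Ki}, each level set of $L$ is a Boolean combination of sets $\{z:\exists t\ P(z,t)=0\}$, where $P$ is a polynomial over $\Phi$ and $t$ is a single variable. Take a Galois extension of the function field of $X\times Y$ which splits the separable parts of these polynomials. It gives a finite \'etale Galois cover $\pi:\tilde O\to O$ of a dense affine open $O\subseteq X\times Y$. These data descend to $\F_q=\F_{q_i}$ for almost all $i$, with equations of bounded number and degree. After shrinking $O$ over $\Phi$, the polynomial $P(z,\cdot)$ has a root in $\F_q$ exactly when the Frobenius class $\mathrm{Fr}_z$ fixes a root of one of its separable parts. (This is the generic stratum of a Galois stratification \cite[Chapter~30]{FJ}.) Hence
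$$L(z)=\phi(\mathrm{Fr}_z)\qquad(z\in O(\F_q))$$
for a class function $\phi$ on the Galois group.

Let $G$ and $H$ be the arithmetic and geometric monodromy groups of the cover over $\F_q$. All the classes $\mathrm{Fr}_z$ lie in one coset $gH$, which generates $G/H$. There are finitely many possibilities for $(G,H,gH,\phi)$, so we may assume that they do not depend on $i$.

Expand $\phi$ in irreducible characters of $G$. Since $G/H$ is cyclic, an irreducible representation which is reducible on $H$ is induced from a proper subgroup containing $H$, and its character vanishes on $gH$. Two representations with the same irreducible restriction to $H$ have proportional characters on $gH$. Consequently
\begin{equation}\label{expansion}
L=\sum_\rho c_\rho t_\rho\quad\text{on }O(\F_q),
\end{equation}
where the restrictions $\rho|_H$ are irreducible and pairwise non-isomorphic, and the coefficients $c_\rho\ne0$ do not depend on $i$. Here $t_\rho$ is the trace function of the associated lisse sheaf $\cF_\rho$, extended by zero. The characters of these $\rho$ are orthonormal on $gH$. The Chebotarev density theorem, that is, the Lang--Weil estimate for twists of $\tilde O$, now gives
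\begin{equation}\label{orth}
\E\,|t_\rho|^2=1+o(1),\qquad\E\,L\,\overline{t_\rho}=c_\rho+o(1).
\end{equation}

\medskip\noindent{\bf Step 2.} We show that, for almost all $i$, no $\cF_\rho$ in \eqref{expansion} is split.

Suppose that $\cF=\cF_\rho$ is split for almost all $i$, and write $t=t_\rho$. Let $O_4\subseteq X^2\times Y^2$ be the open set on which $(x,y)$, $(x,y')$, $(x',y)$ and $(x',y')$ all lie in $O$. Consider the lisse sheaves
$$\cF_{(x,y)}\otimes\cF_{(x',y')}\quad\text{and}\quad\cF_{(x,y')}\otimes\cF_{(x',y)}$$
on $O_4$. On a dense open subset, both are geometrically isomorphic to the irreducible sheaf $\cA\boxtimes\cA\boxtimes\cB\boxtimes\cB$. Since $O_4$ is smooth and geometrically connected, they are geometrically irreducible and geometrically isomorphic on all of $O_4$. By Schur's lemma they differ by a constant twist, which has finite order. So there is a $\zeta$ with $|\zeta|=1$ and
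$$t(x,y')\,t(x',y)=\zeta\,t(x,y)\,t(x',y')\quad\text{on }O_4(\F_q).$$
The complement of $O_4$ has density $O(q^{-1})$. By \eqref{orth},
$$\Bigl|\E_{x,x',y,y'}\,L(x,y)\,\overline{t(x,y')}\;\overline{t(x',y)}\;t(x',y')\Bigr|=|c_\rho|+o(1).$$
For fixed $x'$ and $y'$, however, the average over $x$ and $y$ is $O(\op L)=o(1)$. This contradicts $c_\rho\neq0$.

\medskip\noindent{\bf Step 3.} We apply Theorem~\ref{sheaf}.

Embed the affine variety $\tilde O$ in $\A^{m+n}\times\A^h$, compatibly with the projection $\mathrm{pr}$ to $\A^{m+n}$, as the zero set of a polynomial map $f$. The dimensions involved and the degree of $f$ are bounded. The extension by zero of $\pi_*\Ql$ is $\mathrm{pr}_!f^*\delta_0$, which has bounded complexity by Fact~\ref{complexity}. Each $\cF_\rho$ and its dual are direct summands of $\pi_*\Ql$, and they are pure of weight $0$. Theorem~\ref{sheaf} gives
$$\op{t_\rho}\ll\frac{q^{(d+e-1)/2}}{\sqrt{|X(\F_q)|\,|Y(\F_q)|}}\ll q^{-1/2}.$$
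The complement of $O$ is small, so \eqref{expansion} yields $\op L=O(q^{-1/2})$.
\end{proof}

This proves Theorem~\ref{main-ff}. It also improves the exponent in the arithmetic regularity lemma of \cite{PSt} from $1/8$ to $1/2$.

\begin{corollary}
Let $G$ be a group and $D\subseteq G$ a subset, both definable over $\F_q$ by formulae of length at most $M$. There is a definable normal subgroup $H$, of index and complexity $O_M(1)$, such that
$$\bigl\lVert\E_{h\in H}1_{Dg}(h)\rho(h^{-1})\bigr\rVert\ll_Mq^{-1/2}$$
for all $g\in G$ and all non-trivial irreducible unitary representations $\rho$ of $H$.
\end{corollary}

\begin{proof}
By \cite[Corollary~1.2]{PSt}, there is such an $H$ with the bound $O_M(q^{-1/8})$. The maximum of the left side over $\rho$ is the operator norm of $1_{Dg}(xy^{-1})-\alpha$ on $H\times H$, where $\alpha$ is the density of $Dg$ in $H$. Up to $O_M(q^{-1/2})$, the number $\alpha$ is definable. A sequence of counterexamples would thus give a null definable kernel contradicting Proposition~\ref{sharp-ff}.
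\end{proof}

\section{Fields with powers of Frobenius}

\subsection{Fibrations}
The next lemma holds in an ultraproduct of any CDM-class.

\begin{lemma}\label{fibration}
Let $\pi:U\to B$ be a definable surjection whose fibres $U_t$ all have the same dimension. If $(B,V)$ is sharp, and $(U_t,V)$ is sharp for every $t\in B$, then $(U,V)$ is sharp.
\end{lemma}

\begin{proof}
Let $L_0$ be a null definable kernel on $U\times V$. Apply Lemma~\ref{weak} to the family of its restrictions to $U_t\times V$. The resulting stepfunctions assemble into a definable kernel $L$ on $U\times V$. For some constant $m$, it has at most $m$ distinct rows $L(x,\cdot)$ over each $t\in B$.

For each $t$, the restriction of $L_0-L$ to $U_t\times V$ is null, so it has norm $O(q^{-1/2})$. This bound is uniform in $t$: apply it to the point of the ultraproduct given by a maximiser in each $F_i$. Averaging $|T_{L_0-L}\,g|^2$ fibre by fibre gives $\op{L_0-L}=O(q^{-1/2})$. Hence $L$ is null, and it remains to bound its norm.

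The rows over $t$ need not have a definable enumeration, so we label them at random. Call $x,x'\in U_t$ \emph{distant} if $\{y:L(x,y)\ne L(x',y)\}$ is not small. This set then has density at least some constant $\delta>0$. Fix $k$ with $m^2(1-\delta)^k\le1/2$. For $\bar y\in V^k$, give $x$ the colour
$$\gamma(x)=(L(x,y_1),\dots,L(x,y_k)).$$
Let $B_{\bar y}$ be the definable set of those $t$ for which distant points of $U_t$ have different colours. For each $t$, a uniformly random $\bar y$ satisfies $t\in B_{\bar y}$ with probability at least $1/2$. So the kernels $L_{\bar y}(x,y)=1_{B_{\bar y}}(\pi x)L(x,y)$ satisfy
\begin{equation}\label{average}
\lVert T_Lg\rVert_2^2\le2\,\E_{\bar y}\lVert T_{L_{\bar y}}g\rVert_2^2\quad\text{for all }g.
\end{equation}

Fix $\bar y$. For each of the finitely many colours $\gamma$, define a kernel on $B\times V$ by
$$R_\gamma(t,y)=\min\{L(x,y):x\in U_t,\ \gamma(x)=\gamma\},$$
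with value $0$ if there is no such $x$. It is definable, hence good. The fibres of $\pi$ have comparable sizes, so its pullback to $U\times V$ is also good.

If $\pi x\in B_{\bar y}$, the minimum defining $R_{\gamma(x)}(\pi x,\cdot)$ involves at most $m$ rows. Each agrees with $L(x,\cdot)$ outside a small set. Therefore
$$L_{\bar y}(x,y)=\sum_\gamma1_{B_{\bar y}}(\pi x)\,1_{\gamma(x)=\gamma}\,R_\gamma(\pi x,y)$$
outside a small subset of $U\times V$, and $L_{\bar y}$ is good. It is null because $L$ is. By Lemma~\ref{formal}(1), $\op{L_{\bar y}}=O(q^{-1/2})$. Choosing maximisers again, we see that this is uniform in $\bar y$. Now \eqref{average} completes the proof.
\end{proof}

\subsection{Difference algebra}
Let $(\Omega,\sigma)$ be a non-principal ultraproduct of fields $K_{q_i}$ which has characteristic $0$. It is an $\aleph_1$-saturated model of ACFA \cite{Hr}. Its fixed field $\Phi$ is the ultraproduct of the fields $\F_{q_i}$. For a countable set $A$, let $\dim(a/A)$ be the transcendence degree of $\acl(Aa)$ over $\acl(A)$. We write $k[a]_\sigma$ and $k(a)_\sigma$ for the difference ring and difference field generated by $a$ over $k$.

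Item (a) below is from \cite{RT}. The others are from \cite{CH99}; see also the summaries in \cite[\S1]{CH08} and \cite[Introduction and \S1]{CH17}.

\begin{fact}\label{acfa}
Let $k\prec\Omega$ be countable, and let $a$ be a tuple with $0<\dim(a/k)<\infty$.
\begin{enumerate}
\item[(a)] For countable $A\supseteq k$, the number $\dim(a/A)$ is the least dimension of an $A$-definable set containing $a$. The tuple $a$ is independent from $A$ over $k$ exactly when $\dim(a/A)=\dim(a/k)$.
\item[(b)] Every definable subset of $\Phi^n$ is definable, with parameters, in the pure field $\Phi$.
\item[(c)] If $\tp(a/k)$ is non-orthogonal to $\Phi$, there is an algebraically closed difference field $k'\supseteq k$, linearly disjoint from $k(a)_\sigma$ over $k$, such that $k'(a)_\sigma\setminus k'$ contains an element of $\Phi$.
\item[(d)] If $\tp(a/k)$ is orthogonal to $\Phi$, some tuple in $\acl(ka)$ has a non-algebraic one-based type over $k$.
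\item[(e)] A tuple algebraic over $k$ and finitely many realisations of one-based types over $k$ has one-based type over $k$. One-based types over $k$ are stationary, that is, they have unique non-forking extensions.
\end{enumerate}
\end{fact}

Item (d) is the first step of a semi-minimal analysis, combined with the dichotomy theorem. Characteristic $0$ is used in (d) and (e).

\begin{lemma}\label{descent}
In the situation of Fact~\ref{acfa}(c), the set $k(a)_\sigma\setminus k$ contains an element of $\Phi$.
\end{lemma}

\begin{proof}
Write the given element as $f/g$, with $f=\sum c_ju_j$ and $g=\sum c'_ju_j$. Here $c_j,c'_j\in k'$, and the $u_j\in k[a]_\sigma$ are linearly independent over $k$. Since $f/g\notin k'$, the vectors $c$ and $c'$ are linearly independent. Expand the identity $\sigma(f)g=f\sigma(g)$ in a $k$-basis of $k[a]_\sigma$. By linear disjointness, it becomes a finite system of difference equations for $(c,c')$ over $k$. As $k\prec\Omega$, this system has a solution in $k$ with $c$ and $c'$ linearly independent. The corresponding quotient is the required element.
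\end{proof}

\subsection{Algebraic regularity lemma for fields with Frobenius}

\begin{proposition}\label{sharp-frob}
Every pair $(U,V)$ of finite-dimensional definable sets in $\Omega$ is sharp.
\end{proposition}

\begin{proof}
We prove the following claim: \emph{if $(\Phi,V)$ is sharp, then $(U,V)$ is sharp for every $U$.} This suffices. Indeed, $(\Phi,\Phi)$ is sharp by Proposition~\ref{sharp-ff} and Fact~\ref{acfa}(b). The claim then shows that every $(U,\Phi)$ is sharp. By symmetry every $(\Phi,V)$ is sharp, and we apply the claim again.

We use induction on $d=\dim U$. If $d=0$, every definable kernel is a stepfunction. Let $d>0$, and let $L$ be a kernel on $U\times V$, with everything defined over a countable $k\prec\Omega$. By compactness and Lemma~\ref{formal}(4), it is enough to place each $a\in U$ in a $k$-definable $U_a\subseteq U$ which is small or has $L|_{U_a\times V}$ good. If $\dim(a/k)<d$, we can take $U_a$ small. So assume that $\dim(a/k)=d$.

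\medskip\noindent{\bf Case 1.} Some tuple $b\in\dcl(ka)$ has $0<\dim(b/k)<d$, or is an element of $\Phi\setminus k$.

Write $b=\pi(a)$ with $\pi$ definable over $k$, and let $e=\dim(b/k)$. Then $\dim(a/kb)=d-e$. By Fact~\ref{acfa}(a) and the definability of dimension, we can choose $U_a$ so that $B=\pi(U_a)$ has dimension $e$ and all fibres of $U_a\to B$ have dimension $d-e$. If $b\in\Phi$, we also arrange that $B\subseteq\Phi$.

The pair $(B,V)$ is sharp, either by induction or by the hypothesis on $(\Phi,V)$ and Lemma~\ref{formal}(5). The fibres form sharp pairs with $V$ by induction. By Lemma~\ref{fibration}, $(U_a,V)$ is sharp.

\medskip\noindent{\bf Case 2.} There is no such $b$.

By Lemma~\ref{descent}, the type $p=\tp(a/k)$ is orthogonal to $\Phi$. Take $b_0\in\acl(ka)$ as in Fact~\ref{acfa}(d), and let $b\in\dcl(ka)$ be a code for its finite set of conjugates over $ka$. Then $\tp(b/k)$ is one-based and non-algebraic. Since Case~1 fails, $\dim(b/k)=d$, so $a\in\acl(kb)$. By Fact~\ref{acfa}(e), $p$ is one-based and hence stationary.

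It follows that $L(x,y)=L(x',y)$ whenever $x$ and $x'$ realise $p$ and each is independent from $y$ over $k$. If a realisation $x$ of $p$ is not independent from $y$, then $(x,y)$ lies in a $k$-definable set $Z\subseteq U\times V$ all of whose fibres $Z_y$ are small in $U$. By compactness, there are a single such $Z$ and a $k$-definable $U_a\ni a$ with
$$L(x,y)=L(x',y)\quad\text{for all }y\in V\text{ and }x,x'\in U_a\setminus Z_y.$$
Since $\dim U_a=d$, the kernel $L|_{U_a\times V}$ agrees outside a small set with a definable function of $y$. So it is good.
\end{proof}

This proves Theorem~\ref{main-frob}.

\section{Optimality of the exponents}

\begin{theorem}\label{optimal}
\begin{enumerate}
\item Let $\Gamma$ be the Paley graph on $\F_q$, where $q\equiv1\pmod4$. Every definable family of stepfunctions $W$, over $\F_q$ or over $K_q$, satisfies $d_\square(\Gamma,W)\gg q^{-1/2}$ for large $q$.
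\item There is a CDM-class of finite graphs $\Gamma$, with $\chi(\Gamma)$ equal to the number $n$ of vertices, in which every definable family of stepfunctions $W$ satisfies $d_\square(\Gamma,W)\gg n^{-1/4}$ for large $n$.
\end{enumerate}
Both bounds are uniform in the parameters of $W$.
\end{theorem}

\begin{proof}
By Remark~\ref{basic}, the stepfunction $W-\frac12$ has cut norm either $\gg1$ or $O(\chi^{-1})$. It is therefore enough to show that $\cut{\Gamma-\frac12}$ has order exactly $q^{-1/2}$ in (1), and exactly $n^{-1/4}$ in (2). We use two standard facts. For functions $f,g$ with values $\pm1$, we have $|\E\,L(x,y)f(x)g(y)|\le4\cut L$. For a non-trivial multiplicative character $\theta$ of $\F_q$, Gauss sums give $\op{\theta(y-x)}=q^{-1/2}$.

(1) The upper bound follows from the second fact. For the lower bound, choose the signs $g(y)$ independently at random. By Khintchine's inequality, the expected value of $\E_x|\E_y(\Gamma-\frac12)(x,y)g(y)|$ is $\gg q^{-1/2}$. Now apply the first fact.

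(2) Let $r=5^j$, $q=r^4$ and $m=(r+1)/2$. Then $m$ is odd, divides $q-1$, and has order of magnitude $q^{1/4}$. Let $H\le\F_q^\times$ be the subgroup of index $m$, and let $\eta$ be the quadratic character. Note that $-1\in H$ and $\eta(-1)=1$. On the vertex set $\F_q^\times$, of size $n=q-1$, define the symmetric function
$$s(x,y)=\begin{cases}\eta(x)\eta(y)&\text{if }y-x\in H,\\ \eta(y-x)&\text{otherwise.}\end{cases}$$
Join $x$ and $y$ when $s(x,y)=1$. Letting all characters vanish at $0$, we have
\begin{equation}\label{s}
s(x,y)=\eta(y-x)-\frac1m\sum_{\theta^m=1}(\eta\theta)(y-x)+\frac{\eta(x)\eta(y)}m\sum_{\theta^m=1}\theta(y-x).
\end{equation}
The absolute values of the coefficients add up to $3$. As $m$ is odd, every term involves a non-trivial character of $y-x$, except for the term with $\theta=1$ in the last sum. Off the diagonal, $\Gamma-\frac12=s/2$. Hence
$$\Bigl\lVert\Gamma-\frac12-\frac{\eta(x)\eta(y)}{2m}\Bigr\rVert_{\mathrm{op}}\ll q^{-1/2}.$$
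It follows that $\cut{\Gamma-\frac12}$ has order $1/m$, that is, $n^{-1/4}$.

It remains to check that these graphs form a CDM-class. Let $x_1,\dots,x_k$ be distinct vertices, with $k\ge1$, and expand $\sum_y\prod_is(x_i,y)$ using \eqref{s}. The coefficients have total absolute value at most $3^k$. The points $0,x_1,\dots,x_k$ are distinct. So, by Weil's bound, every sum involving a non-trivial character of some $y-x_i$ is $O_k(\sqrt q)$. The only remaining term is
$$\pm m^{-k}\sum_{y\ne0,x_1,\dots,x_k}\eta(y)^k.$$
It is $O(1)$ for $k=1$, and at most $q/m^2=O(\sqrt q)$ in absolute value for $k\ge2$. Expanding $\prod_i\frac12(1\pm s(x_i,y))$, we find that each pattern of adjacency to $x_1,\dots,x_k$ is realised by $2^{-k}n+O_k(\sqrt n)$ vertices.

The graphs therefore satisfy each extension axiom of the random graph once $n$ is large. So every formula is equivalent, in all large members of the class, to a quantifier-free one. Thus a set defined in one variable has either bounded size or size $\mu n+O(\sqrt n)$. Here $\mu$ is a positive dyadic rational determined by the quantifier-free type of the parameters. By \cite[Theorem~2.1]{MS}, this one-variable condition implies the CDM estimates in any number of variables.
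\end{proof}

\end{document}
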